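\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\convp}{\stackrel{p}{\longrightarrow}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Sn}{\bar S^{(n)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the limit theorem for an epidemic with demography and importation of infectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Markovian SIR epidemic in a population of size about $n$ that is renewed by births and deaths and occasionally receives an infective from outside. Ball, Britton and Trapman proved that, if infectious periods are much shorter than $1/\log n$ lifetimes, then upper and lower envelopes of the susceptible fraction converge weakly to a regenerative process whose down jumps represent major outbreaks. A short, self-contained proof of this theorem is given. One linear equation describes the susceptibles both during and between outbreaks, one integration by parts bounds the duration of a whole outbreak, and the gambler's ruin argument gives the probability that it is major. No branching process theory, comparison coupling or limit theorem for density dependent processes is needed. The level of infection used to define the envelopes may be any positive sequence of order $o(n)$.
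\end{abstract}

\section{Introduction}\label{intro}

A disease that gives lasting immunity can recur only if the susceptibles are replenished and, once it has died out, only if it is reintroduced. Stochastic SIR (susceptible $\to$ infective $\to$ recovered) models having both features originate with Bartlett~\cite{Bart56}. They involve two time scales, since an outbreak typically takes weeks whereas replenishment takes years.

Ball, Britton and Trapman~\cite{BBT} turned this separation of time scales into a limit theorem. As the population grows, the susceptible fraction approaches a process $S$ that rises deterministically and falls instantaneously at random times. Their proof, the only one we know of, follows an outbreak through four phases: up to $\log n$ infectives, from there to order $n$ infectives, the bulk of the outbreak, and its extinction. The bulk is handled by a law of large numbers for asymptotically density dependent processes~\cite{Pollett90}. Each of the other phases is coupled to birth-and-death processes, whose analysis draws on almost sure limit theorems for branching processes~\cite{AN72,Nerman81}.

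In this paper we prove the same theorem by three short martingale calculations. The first rests on the fact that only $O(n)$ transitions occur in bounded time, however large the infection rate is. It shows that the state of the epidemic is essentially a function of the area $A$ under the trajectory of infectives. The second bounds the duration of an outbreak, treating growth, peak and decline, and both the subcritical and supercritical cases, in a single inequality. The third determines the chance of each of the two possible final values of $A$.

Several of the ingredients are classical. The deterministic relation between $A$ and the state is due to Kermack and McKendrick~\cite{KM27}. The use of $A$ as a clock for the stochastic epidemic is found in Watson~\cite{Watson80} and Sellke~\cite{Sellke83}, and such time changes are combined with martingale estimates in \cite[Section~5.2]{DN08} and~\cite{JLW14}. For a closed population, the probability of a major outbreak and its logarithmic duration go back to Whittle~\cite{Whittle55} and Barbour~\cite{Barbour75}, respectively. From~\cite{BBT} we borrow two devices, conditioning on the importation times and aligning jumps by a piecewise linear change of time, but none of the lemmas. The step that we have not seen elsewhere is the weighted drift argument of Lemma~\ref{duration}, which is what makes the division into phases unnecessary.

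The rest of the paper has three parts. Section~\ref{modelmain} gives the model, the limiting process and the theorem, together with the idea of the proof. Section~\ref{proofs} contains the proof, and Section~\ref{disc} comments on its scope.

\section{The epidemic model and main result}\label{modelmain}

\subsection{The SIR epidemic with demography and importation}

Let $S^{(n)}(t)$ and $I^{(n)}(t)$ count the susceptibles and infectives at time $t$. Recovered individuals affect neither count, so we do not record them. The pair $(S^{(n)},I^{(n)})$ is a Markov chain on $\mathbb{Z}_+^2$ that moves from $(s,i)$ to
\[
\begin{array}{lll}
(s+1,i) & \text{at rate } \mu n(1-\kappa_n) & \text{(birth of a susceptible)},\\
(s-1,i) & \text{at rate } \mu s & \text{(death of a susceptible)},\\
(s-1,i+1) & \text{at rate } \lambda_n si/n & \text{(infection)},\\
(s,i-1) & \text{at rate } (\gamma_n+\mu)i & \text{(recovery or death of an infective)},\\
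(s,i+1) & \text{at rate } \mu n\kappa_n & \text{(importation)}.
\end{array}
\]
We call the chain obtained by deleting the last transition the \emph{importation-free epidemic}. As in~\cite{BBT}, $\mu>0$ is fixed and, as $n\to\infty$,
\begin{equation}\label{regime}
n\kappa_n\to\kappa\in(0,\infty),\qquad \lambda_n/\gamma_n\to R_0\in(1,\infty),\qquad \lambda_n/\log n\to\infty.
\end{equation}
Write $\Sn(t)=S^{(n)}(t)/n$.

\subsection{The limiting process $S$}\label{limit}

For $x\in(0,1]$ and $t\ge0$, put
\[
f(x,t)=1-(1-x)\e^{-\mu t},
\]
which is Lipschitz in $(x,t)$. Let $\tau(x)$ be the largest root in $[0,1)$ of $1-\tau=\e^{-R_0x\tau}$; it is positive precisely when $R_0x>1$. Using the label $0$ for a minor outbreak and $1$ for a major one, set
\begin{align*}
p_0(x)&=\min\{1,(R_0x)^{-1}\}, & \psi_0(x)&=x,\\
p_1(x)&=1-p_0(x), & \psi_1(x)&=x(1-\tau(x)).
\end{align*}

Let $\eta$ be a Poisson process of rate $\mu\kappa$, with points $r_1<r_2<\cdots$, and let $r_0=0$. Starting from $S(0)=s_0\in(0,1]$, define
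\[
S(t)=f(S(r_k),t-r_k)\qquad(r_k\le t<r_{k+1}).
\]
Here, for $k\ge1$, given $\eta$ and the past, if $S(r_k-)=x$ then a label $j\in\{0,1\}$ is drawn with probability $p_j(x)$ and $S(r_k)=\psi_j(x)$. This is the regenerative process of~\cite{BBT}, constructed as in Section~5.1 of that paper.

\subsection{Main result and heuristics}

The jumps of $\Sn$ have size $1/n$, so its rapid falls must be replaced by true jumps before it can converge to $S$ in the Skorohod topology. Fix a sequence $g(n)>0$ with $g(n)/n\to0$. Put $u^{(n)}_0=0$ and, for $k\ge1$,
\[
t^{(n)}_k=\inf\{t\ge u^{(n)}_{k-1}:I^{(n)}(t)\ge g(n)\},\qquad
u^{(n)}_k=\inf\{t\ge t^{(n)}_k:I^{(n)}(t)=0\}.
\]
On each interval $[t^{(n)}_k,u^{(n)}_k)$, the \emph{envelopes} $\Sn_-$ and $\Sn_+$ are constant, equal respectively to the minimum and the maximum of $\Sn$ over $[t^{(n)}_k,u^{(n)}_k]$. Elsewhere they equal $\Sn$. We write $\Rightarrow$ for weak convergence in $D[0,\infty)$ with the Skorohod ($J_1$) topology.

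\begin{theorem}\label{main}
Assume \eqref{regime}, that $I^{(n)}(0)=0$ and that $\Sn(0)\convp s_0\in(0,1]$. Then $\Sn_-\Rightarrow S$ and $\Sn_+\Rightarrow S$ as $n\to\infty$, where $S(0)=s_0$.
\end{theorem}

Theorem~2.1 of~\cite{BBT} is the case $g(n)=\log n$. It is remarked there that any $g(n)\to\infty$ with $g(n)=o(n^{1/2})$ may be used, and these cases are covered too.

The idea of the proof is seen by ignoring noise and demography during an outbreak that starts with susceptible fraction $x$. Let $\beta=\gamma_n+\mu$ and $A(t)=\beta n^{-1}\int_0^tI^{(n)}(u)\dd u$. Then the susceptible fraction is $x\e^{-R_0A}$ and the infective fraction is $h(A)$, where
\begin{equation}\label{hdef}
h(a)=x(1-\e^{-R_0a})-a\qquad(a\ge0).
\end{equation}
The outbreak must therefore end with $A$ at a zero of $h$, which leaves a fraction $\psi_0(x)$ or $\psi_1(x)$ susceptible. To see that it ends quickly, note that $A'=\beta h(A)$ and $(\log I^{(n)})'=\beta h'(A)$, whence
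\[
h'(A)\,(\log I^{(n)})'+A'=\beta\left[h'(A)^2+h(A)\right].
\]
If $R_0x\ne1$ then $h$ has no double zero, so the right side is at least a constant times $\beta$. The integral of the left side is $O(\log n)$, by integration by parts, because $h'(A)$ is bounded and monotone. Hence the duration is $O(\beta^{-1}\log n)$, which tends to $0$.

\section{Proofs}\label{proofs}

Throughout, $n$ is sufficiently large, and \emph{$o(1)$ denotes a possibly random quantity whose modulus is bounded by a non-random sequence tending to $0$}, the bound being the same for all the times and sample points under consideration.

\subsection{Proof of Theorem~\ref{main}}

The following lemma, proved in Section~\ref{prooflemma}, describes the epidemic from one importation to the next.

\begin{lem}\label{piece}
Fix $T>0$ and $x\in(0,1]$, and consider an importation-free epidemic whose possibly random initial state satisfies $\Sn(0)=x+o(1)$.
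\begin{enumerate}
\item[(i)] If $I^{(n)}(0)=0$ then, on an event whose probability tends to $1$, $\Sn(t)=f(x,t)+o(1)$ for $0\le t\le T$.
\item[(ii)] If $I^{(n)}(0)=1$ and $R_0x\ne1$, there are events $G_0,G_1$ with $\Prob(G_j)\to p_j(x)$, and random times $0\le v_-\le v_+$, such that on $G_j$ we have $v_+=o(1)$, $I^{(n)}(v_+)=0$ and, for either sign,
\[
\Sn_\pm(t)=\begin{cases}
x+o(1) & \text{if } 0\le t<v_\pm,\\
f(\psi_j(x),t)+o(1) & \text{if } v_\pm\le t\le T.
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a sign. As $S$ is almost surely continuous at each fixed time, it is enough to prove weak convergence in $D[0,T]$ for every $T>0$ \cite[Theorem~16.7]{Bill}. That space has the metric
\[
d_T(y,z)=\inf_\Lambda\,\sup_{t\le T}\,\max\{|\Lambda(t)-t|,\ |y(t)-z(\Lambda(t))|\},
\]
where $\Lambda$ ranges over the increasing homeomorphisms of $[0,T]$. By conditioning on an event whose probability tends to $1$, we may assume that $\Sn(0)=s_0+o(1)$. Take the importation times to be $r^{(n)}_k=\kappa r_k/(n\kappa_n)$. By the portmanteau theorem and Fatou's lemma, it suffices to show that, for almost all $\eta$,
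\begin{equation}\label{open}
\liminf_{n\to\infty}\Prob(\Sn_\pm\in\mathcal U\mid\eta)\ge\Prob(S\in\mathcal U\mid\eta)\qquad\text{for all open }\mathcal U\subseteq D[0,T].
\end{equation}

For each $y$, the equation $f(y,t)=1/R_0$ has at most one solution $t$. Since $r_k-r_{k-1}$ has a density and is independent of $S(r_{k-1})$, it follows that almost surely $R_0S(r_k-)\ne1$ for all $k\ge1$. We may thus condition on an $\eta$ for which this holds with conditional probability one and $r_m<T<r_{m+1}$ for some $m\ge0$. Now $S$ has finitely many possible paths on $[0,T]$. Fix one of positive probability, $s$ say, with labels $j_1,\dots,j_m$, and put $x_k=s(r_k-)$ and $s_k=s(r_k)$. Its probability is $\pi(s)=\prod_{k=1}^mp_{j_k}(x_k)$.

The epidemic is pieced together from importation-free epidemics $\mathcal E_0,\mathcal E_1,\dots$, each of which we allow to run for ever. For $k\ge1$, $\mathcal E_k$ takes over at time $r^{(n)}_k$ from the state reached by $\mathcal E_{k-1}$, with one infective added, and given this state it is independent of the earlier pieces. Apply Lemma~\ref{piece}(i) to $\mathcal E_0$. Conditional on the resulting event, $\mathcal E_1$ starts with one infective and susceptible fraction $x_1+o(1)$, so Lemma~\ref{piece}(ii) applies to it. Conditional also on its event $G_{j_1}$, the piece $\mathcal E_2$ starts with one infective and susceptible fraction $x_2+o(1)$, and so on up to $\mathcal E_m$. The intersection $F_s$ of these $m+1$ events has probability tending to $\pi(s)$.

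On $F_s$ each of the $m$ outbreaks ends before the next importation and before $T$, so the envelopes of the epidemic are made up of those of the pieces. Let $w_0=0$ and, for $1\le k\le m$, let $w_k$ be $r^{(n)}_k$ plus the time $v_\pm$ of $\mathcal E_k$. Then $w_k=r_k+o(1)$, and Lemma~\ref{piece}, together with $x_{k+1}=f(s_k,r_{k+1}-r_k)$, gives
\[
\Sn_\pm(t)=f(s_k,t-w_k)+o(1)\qquad(w_k\le t<w_{k+1}),
\]
the range being $w_m\le t\le T$ when $k=m$. Let $\Lambda$ interpolate linearly between the values $\Lambda(w_k)=r_k$ $(0\le k\le m)$ and $\Lambda(T)=T$. Then $\Lambda(t)=t+o(1)$ and, on the same ranges, $s(\Lambda(t))=f(s_k,\Lambda(t)-r_k)$. Hence $d_T(\Sn_\pm,s)=o(1)$ on $F_s$.

Consequently, for large $n$, the events $F_s$ are disjoint, and $F_s\subseteq\{\Sn_\pm\in\mathcal U\}$ whenever $s\in\mathcal U$. Summing over these $s$ gives~\eqref{open}.
\end{proof}

\subsection{Proof of Lemma~\ref{piece}}\label{prooflemma}

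In this subsection the epidemic is importation-free, with $T$ and $x$ as in Lemma~\ref{piece}. Dropping the index $n$, write $X=\Sn$, $I=I^{(n)}$, $Y=I/n$ and
\[
\beta=\gamma_n+\mu,\qquad \rho=\lambda_n/\beta,\qquad \delta=(\beta^{-1}\log n)^{1/2}.
\]
Thus $I$ rises by one at rate $\beta\rho XI$ and falls by one at rate $\beta I$. By~\eqref{regime}, $\rho\to R_0$ and $\delta\to0$. Let
\[
A(t)=\beta\int_0^tY(u)\dd u\qquad\text{and}\qquad\zeta=\inf\{t\ge0:I(t)=0\}.
\]
The function $h$ in~\eqref{hdef} is strictly concave and tends to $-\infty$. Its zeros are $a_0=0$ and $a_1=x\tau(x)$, which coincide if $R_0x\le1$, and $x\e^{-R_0a_j}=\psi_j(x)$.

We use the standard compensation formula for Markov chains. If $N(t)$ counts the transitions of one type up to time $t$ and $\E[N(T)]<\infty$, then $N$ minus the time integral of its rate is a martingale on $[0,T]$, with second moment $\E[N(T)]$ at time $T$, and integrals of bounded predictable processes against it are martingales. In our case an individual takes part in at most three transitions, so the expected total number of transitions in $[0,T]$ is at most
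\begin{equation}\label{count}
3\left(\E[nX(0)]+1+\mu nT\right)=O(n).
\end{equation}

The first lemma expresses the state in terms of $A$.

\begin{lem}\label{state}
Suppose that $I(0)\le1$. There is a stopping time $\nu$, with $\Prob(\nu>T)\to1$, such that for $t<\nu$,
\begin{align}
&\left|X(t)-f\left(x\e^{-R_0A(t)},t\right)\right|\le\mu\min(t,\zeta)+o(1) &&\text{if } t\le T,\label{long}\\
&X(t)=x\e^{-R_0A(t)}+o(1),\qquad Y(t)=h(A(t))+o(1) &&\text{if } t\le\delta.\label{short}
\end{align}
\end{lem}

\begin{proof}
Compensating the four types of transition gives
\begin{align}
X(t)&=X(0)+\mu\int_0^t(1-\kappa_n-X)\dd u-\rho\int_0^tX\dd A+M_1(t),\label{eqX}\\
X(t)+Y(t)&=X(0)+Y(0)+\mu\int_0^t(1-\kappa_n-X)\dd u-A(t)+M_2(t),\label{eqXY}
\end{align}
where each $nM_l$ is a signed sum of three compensated counting processes. By~\eqref{count}, $\E[M_l(T)^2]=O(1/n)$. Let $\nu$ be the first time that $|M_1|$ or $|M_2|$ is at least $n^{-1/3}$. Doob's maximal inequality yields $\Prob(\nu\le T)=O(n^{-1/3})$.

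Let $t<\nu$ and $t\le T$. With $B(t)=\mu t+\rho A(t)$, equation~\eqref{eqX} reads
\[
X(t)=x+\mu t-\int_0^tX\dd B+\Delta(t),\qquad\text{where }\Delta(t)=o(1).
\]
So $X-\Delta$ is absolutely continuous and $\left((X-\Delta)\e^B\right)'=(\mu-\Delta B')\e^B$ almost everywhere. Integrating this, and noting that $B'\ge0$ and $\int_0^t\e^{B(u)-B(t)}B'(u)\dd u\le1$, we obtain
\[
X(t)=x\e^{-\rho A(t)}\e^{-\mu t}+\mu\int_0^t\e^{-\mu(t-u)}\,\e^{-\rho(A(t)-A(u))}\dd u+o(1).
\]
The factor $\e^{-\rho(A(t)-A(u))}$ lies in $[0,1]$ and equals $1$ if $u\ge\zeta$. Replacing it by $1$ therefore changes the right side by at most $\mu\min(t,\zeta)$, and turns it into $f(x\e^{-\rho A(t)},t)+o(1)$. This proves~\eqref{long}, since $\e^{-\rho a}\to\e^{-R_0a}$ uniformly in $a\ge0$.

If $t\le\delta$, then~\eqref{long} gives the first part of~\eqref{short}. In particular $X$ is bounded, so~\eqref{eqXY} becomes $X+Y=x-A+o(1)$, which gives the second part.
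\end{proof}

From now on, suppose that $I(0)=1$ and $R_0x\ne1$, and let
\[
\sigma=\min(\zeta,\nu,\delta)\qquad\text{and}\qquad G=\{\zeta<\delta,\ \nu>T\}.
\]
Note that~\eqref{short} always holds for $t<\sigma$. On $G$ we have $\sigma=\zeta$, and~\eqref{short} holds at $t=\zeta$ as well. The second lemma shows that the outbreak is short.

\begin{lem}\label{duration}
We have $\E[\sigma]=O(\beta^{-1}\log n)$ and $\Prob(G)\to1$.
\end{lem}

\begin{proof}
The functions $h$ and $h'$ have no common zero: $h'(0)=R_0x-1\ne0$, and if $h'(a)=0$ with $a>0$ then $h(a)>h(0)=0$ by strict concavity. As $|h(a)|\to\infty$ when $a\to\infty$,
\[
c=\inf_{a\ge0}\left[h'(a)^2+|h(a)|\right]>0.
\]
Put $K=1+3R_0^2/c$. In place of $\log i$ we use $H(i)=\sum_{l=1}^i(l+K)^{-1}$, which satisfies $0\le H(i)\le\log(i+1)$. We estimate in two ways the Stieltjes integral
\[
J=\int_{(0,\sigma]}h'(A(t))\dd H(I(t)).
\]

By~\eqref{short}, $Y+A\le2$ before $\sigma$, so $A(\sigma)\le2$ and $I\le2n+1$ on $[0,\sigma]$. The process $h'(A)=R_0x\e^{-R_0A}-1$ is continuous and monotone, and both its modulus and its total variation are at most $R_0$. Integration by parts thus gives
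\begin{equation}\label{upper}
J+A(\sigma)\le3R_0\log(2n+2)+2.
\end{equation}

On the other hand, the drift of $H(I)$ is
\[
\frac{\beta\rho XI}{I+1+K}-\frac{\beta I}{I+K}=\frac{\beta I}{I+K}\left(\rho X-1-\frac{\rho X}{I+1+K}\right).
\]
Before $\sigma$ we have $I\ge1$, and~\eqref{short} shows that $\rho X-1=h'(A)+o(1)$, that $0\le\rho X\le R_0+o(1)$ and, since $Y\ge0$, that $Y=|h(A)|+o(1)$. Also $A'=\beta Y\ge\beta IY/(I+K)$. Hence, by compensation,
\begin{align*}
\E[J+A(\sigma)]&\ge\E\left[\int_0^\sigma\frac{\beta I}{I+K}\left(h'(A)^2-\frac{R_0^2}{K}+|h(A)|-o(1)\right)\dd t\right]\\
&\ge\frac{\beta}{1+K}\cdot\frac c2\cdot\E[\sigma].
\end{align*}
Comparison with~\eqref{upper} gives $\E[\sigma]=O(\beta^{-1}\log n)=O(\delta^2)$. By Markov's inequality, $\Prob(\sigma<\delta)\to1$. Finally, $G=\{\sigma<\delta,\ \nu>T\}$ once $\delta\le T$.
\end{proof}

The third lemma identifies the zero of $h$ at which the outbreak ends. For $b>0$, let $\xi(b)$ be the minimum of $\sigma$ and $\inf\{t\ge0:I(t)\ge b\}$.

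\begin{lem}\label{outcome}
\begin{enumerate}
\item[(i)] If $b=b_n>0$ is non-random and $b/n\to0$, then $A(\xi(b))=o(1)$.
\item[(ii)] There is a partition $G=G_0\cup G_1$ such that $\Prob(G_j)\to p_j(x)$ and $A(\zeta)=a_j+o(1)$ on $G_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $h$ is continuous and tends to $-\infty$, the relation $h(a)=o(1)$ forces $a$ to be within $o(1)$ of $\{a_0,a_1\}$. By~\eqref{short}, this applies to $A(t)$ for all $t<\xi(b)$. Part (i) follows because $A$ is continuous and starts at $a_0=0$. It applies also to $A(\zeta)$ on $G$. If $R_0x<1$, this proves (ii), with $G_0=G$ and $G_1=\emptyset$.

Suppose that $R_0x>1$. Choose a non-random $\epsilon=\epsilon_n\to0$, with $n\epsilon\to\infty$, that bounds $|Y-h(A)|$ in~\eqref{short}. Put $\xi=\xi(3n\epsilon)$ and
\[
G_0=G\cap\{\xi=\zeta\},\qquad G_1=G\cap\{\xi<\zeta\}.
\]
On $G_0$, part (i) gives $A(\zeta)=o(1)$. On $G_1$ we have $Y(\xi)\ge3\epsilon$ and $Y(\zeta)=0$, so
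\[
h(A(\xi))\ge2\epsilon>\epsilon\ge h(A(\zeta)).
\]
As $A(\xi)\le A(\zeta)$, the value $A(\zeta)$ lies beyond the point at which $h$ attains its maximum. That point is a positive constant, so $A(\zeta)=a_1+o(1)$.

It remains to show that $\Prob(G_0)\to q=(R_0x)^{-1}$. Fix $\theta\in(0,1)$ with $\theta\ne q$. The drift of $\theta^I$ is
\[
\beta I\theta^{I-1}(1-\theta)(1-\rho X\theta).
\]
Before $\xi$, part (i) and~\eqref{short} give $\rho X=q^{-1}+o(1)$, so this drift has the sign of $q-\theta$. By optional stopping, $\E[\theta^{I(\xi)}]\ge\theta$ if $\theta<q$, and $\E[\theta^{I(\xi)}]\le\theta$ if $\theta>q$. But $I(\xi)=0$ on $G_0$, $I(\xi)\ge3n\epsilon\to\infty$ on $G_1$, and $\Prob(G)\to1$, so $\E[\theta^{I(\xi)}]=\Prob(G_0)+o(1)$. Let $n\to\infty$, and then let $\theta$ tend to $q$ from each side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{piece}]
If $I(0)=0$ then $\zeta=0$ and $A\equiv0$, so part (i) is~\eqref{long} on the event $\{\nu>T\}$.

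For part (ii), take $G_0,G_1$ from Lemma~\ref{outcome} and put $v_-=\xi(g(n))$ and $v_+=\zeta$. On $G_j$ we have $v_+<\delta$. Further, $A$ is non-decreasing, $A(v_-)=o(1)$, and $A=a_j+o(1)$ from time $v_+$ onwards. Hence~\eqref{short} and~\eqref{long} show that
\begin{itemize}
\item $X(t)=x+o(1)$ for $0\le t\le v_-$;
\item over $[v_-,v_+]$, the maximum of $X$ is $x+o(1)$ and the minimum is $\psi_j(x)+o(1)$;
\item $X(t)=f(\psi_j(x),t)+o(1)$ for $v_+\le t\le T$.
\end{itemize}
The envelopes equal this maximum and minimum on $[v_-,v_+)$, an interval that is empty if $I$ never reaches $g(n)$, and they equal $X$ elsewhere. Since $\psi_j(x)=f(\psi_j(x),t)+o(1)$ for $t\le\delta$, part (ii) follows.
\end{proof}

\section{Discussion}\label{disc}

The proof separates the roles of the assumptions. The estimate~\eqref{long} holds whatever the speed of the epidemic, since it depends only on the number of transitions. The condition $\lambda_n/\log n\to\infty$ is needed only to make the bound of Lemma~\ref{duration} tend to $0$, so that a negligible fraction of the population is replaced during an outbreak. The level $g(n)$ plays no part in deciding whether an outbreak is major. It matters only that a major outbreak reaches this level before the susceptible fraction has moved appreciably, and Lemma~\ref{outcome}(i) shows this for every level of order $o(n)$.

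The constant $c$ in Lemma~\ref{duration} is at most $(R_0x-1)^2$, so the bound on the duration deteriorates near the threshold $x=1/R_0$. This is harmless for Theorem~\ref{main}, because in the limit no importation occurs exactly at the threshold. It does mean that the argument gives no information on the quasi-endemic behaviour discussed in Section~6 of~\cite{BBT}, which takes place near that value.

\begin{thebibliography}{99}

\bibitem{AN72}
Athreya, K.B. and Ney, P.E. (1972) {\it Branching Processes}. Springer, Berlin.

\bibitem{BBT}
Ball, F., Britton, T. and Trapman, P. (2017) An epidemic in a dynamic population with importation of infectives. {\sl Ann. Appl. Probab.} {\bf 27}, 242--274. Section and theorem numbers refer to arXiv:1506.02540.

\bibitem{Barbour75}
Barbour, A.D. (1975) The duration of the closed stochastic epidemic. {\sl Biometrika} {\bf 62}, 477--482.

\bibitem{Bart56}
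Bartlett, M.S. (1956) Deterministic and stochastic models for recurrent epidemics. {\it Proc. Third Berkeley Symp. Math. Statist. Probab.} {\bf 4}, 81--109.

\bibitem{Bill}
Billingsley, P. (1999) {\it Convergence of Probability Measures}, 2nd edition. Wiley, New York.

\bibitem{DN08}
Darling, R.W.R. and Norris, J.R. (2008) Differential equation approximations for Markov chains. {\sl Probab. Surv.} {\bf 5}, 37--79.

\bibitem{JLW14}
Janson, S., Luczak, M. and Windridge, P. (2014) Law of large numbers for the SIR epidemic on a random graph with given degrees. {\sl Random Structures Algorithms} {\bf 45}, 726--763.

\bibitem{KM27}
Kermack, W.O. and McKendrick, A.G. (1927) A contribution to the mathematical theory of epidemics. {\sl Proc. Roy. Soc. London} A {\bf 115}, 700--721.

\bibitem{Nerman81}
Nerman, O. (1981) On the convergence of supercritical general (C-M-J) branching processes. {\sl Z. Wahrsch. Verw. Gebiete} {\bf 57}, 365--395.

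\bibitem{Pollett90}
Pollett, P.K. (1990) On a model for interference between searching insect parasites. {\sl J. Austral. Math. Soc. Ser.} B {\bf 32}, 133--150.

\bibitem{Sellke83}
Sellke, T. (1983) On the asymptotic distribution of the size of a stochastic epidemic. {\sl J. Appl. Probab.} {\bf 20}, 390--394.

\bibitem{Watson80}
Watson, R. (1980) A useful random time-scale transformation for the standard epidemic model. {\sl J. Appl. Probab.} {\bf 17}, 324--332.

\bibitem{Whittle55}
Whittle, P. (1955) The outcome of a stochastic epidemic---a note on Bailey's paper. {\sl Biometrika} {\bf 42}, 116--122.

\end{thebibliography}
\end{document}
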